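\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Bin}{\operatorname{Bin}}

\title[A short proof of the spherical connectivity law]
{A short proof of the dimension-uniform connectivity law
for spherical random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G_d(n,p)$ be the random geometric graph on $\mathbb S^{d-1}$ with
$n$ vertices and edge probability $p$. Hu recently proved that, at
$np=\log n+K\log\log n+t$, it is $(K+1)$-connected with probability
tending to $\exp(-e^{-t}/K!)$, uniformly in $d\ge3$. We give a short,
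self-contained proof of this theorem, including its $O(1/\log n)$ error
bounds and the accompanying hitting-time result. The proof treats all
dimensions at once. It adds the points one by one and bounds the
expected number of components by a linear recursion. The geometry comes
from a concavity argument and a triangle inequality, and a random
thinning reduces every $K$ to $K=0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In many random graphs, vertices of degree less than $k$ are the last
obstacle to $k$-connectivity. For $G(n,p)$ this goes back to Erd\H{o}s
and R\'enyi~\cite{ER}, and in hitting-time form to Bollob\'as and
Thomason~\cite{BT}. Penrose~\cite{Pen99} proved the analogue for random
geometric graphs in a cube of fixed dimension at least two. Limit laws
for more general Euclidean domains are due to Penrose and
Yang~\cite{PY}.

At the other extreme, a spherical geometric graph whose dimension
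exceeds a suitable power of $\log n$ can be compared with $G(n,p)$
through the coupling of Bangachev and Bresler~\cite{BB}. Hu~\cite{Hu}
closed the gap between these regimes by establishing the
critical-window law on $\mathbb S^{d-1}$ uniformly in $d\ge3$.
The purpose of this paper is to give a simpler proof of Hu's theorem.

\subsection{Model and main results}

Let $d\ge3$ and let $\mu$ be the uniform probability measure on
$\mathbb S^{d-1}$. For $0<p<1$, denote by $C_x$ the closed cap with
center $x$ and measure $p$. Sample $X_1,\ldots,X_n$ independently from
$\mu$. Two distinct labels $i,j\in[n]$ are adjacent in $G=G_d(n,p)$ if
$X_j\in C_{X_i}$. We call a component \emph{nontrivial} if it contains
an edge, and we denote minimum degree by $\delta$.

Throughout, $K\ge0$ is a fixed integer. Every degree has law
$\Bin(n-1,p)$, so the mean number of vertices of degree $K$ is
\[
 \lambda_{K,n}=n\binom{n-1}{K}p^K(1-p)^{n-1-K}.
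\]

\begin{theorem}[Critical-window law; Hu~\cite{Hu}]\label{thm:main}
Let $0\le T<\infty$, and let $\Phi_K$ be either of the events
``$G$ is $(K+1)$-vertex-connected'' and ``$G$ is
$(K+1)$-edge-connected''. There are $C_{K,T}$ and $n_{K,T}$ such that,
whenever $n\ge n_{K,T}$, $d\ge3$ and
\begin{equation}\label{eq:window}
 np=\log n+K\log\log n+t,\qquad |t|\le T,
\end{equation}
we have
\begin{align}
 \Pp\bigl(\{\delta(G)\ge K+1\}\setminus\Phi_K\bigr)
 &\le\frac{C_{K,T}}{\log n},\label{eq:main1}\\
 \bigl|\Pp(\Phi_K)-e^{-\lambda_{K,n}}\bigr|
 &\le\frac{C_{K,T}}{\log n}.\label{eq:main2}
\end{align}
Consequently, if $np-\log n-K\log\log n\to t\in\mathbb R$, then
$\Pp(\Phi_K)\to\exp(-e^{-t}/K!)$ uniformly in $d\ge3$.
\end{theorem}

When $p$ increases on a single sample, let $p_{\delta,K}$ be the moment
at which the minimum degree reaches $K+1$. Define $p_{\mathrm e,K}$ and
$p_{\kappa,K}$ likewise for $(K+1)$-edge-connectivity and
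$(K+1)$-vertex-connectivity.

\begin{theorem}[Hitting times; Hu~\cite{Hu}]\label{thm:hitting}
As $n\to\infty$,
\[
 \inf_{d\ge3}\Pp\{p_{\delta,K}=p_{\mathrm e,K}=p_{\kappa,K}\}\to1.
\]
\end{theorem}

\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the
one in~\cite{Hu}. It first excludes connected sets of order between $2$
and about $(\log n)^8$ having at most $K$ outside neighbors. For this it uses
a projected three-point construction when $d\lesssim\sqrt{\log n}$, and
overlap estimates with a count of two-colored trees in higher
dimensions. It then merges the large components by a reserved part of
the sample, simultaneously for all deleted sets, with the help of the
spherical isoperimetric theorem. Our proof needs no division by
dimension, no tree counting, no isoperimetric theorem and no
Poissonization of the sample. It never estimates the connection radius
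in terms of $n$ and $d$.

Several elementary steps are taken or adapted from~\cite{Hu} and are
proved again here. They are the slicing proof of \eqref{eq:crescent},
the two-point witness of Section~\ref{sec:short}, the
generating-function identity of Section~\ref{sec:degree}, and the
deduction of Theorem~\ref{thm:hitting}. The observation that a new point
removes at least half of the components it merges is also used in
\cite[Lemma~4.3]{Hu}.

The other ideas have the following sources. Lemma~\ref{lem:sharp} adapts
the concavity principle with which Ruzsa~\cite{Ruz} reproved Kemperman's
inequality for connected groups. Lemma~\ref{lem:sqrt} passes from volume
growth to isoperimetry in the manner of Coulhon and
Saloff-Coste~\cite{CSC}, using a subadditivity like that of Kindler,
Kirshner and O'Donnell~\cite{KKO}. The thinning in
Section~\ref{sec:thin} is a version of the sprinkling inequality of
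Aizenman, Chayes, Chayes, Fr\"ohlich and Russo~\cite{ACCFR}.
Section~\ref{sec:degree} uses the standard size-bias coupling for
Poisson approximation; see~\cite{BHJ,Pen18}.

\subsection{Proof strategy and organization}

We measure a component by the union $U$ of its caps, and we watch what
happens when one more point arrives. A point falling in $U$ whose own
cap sticks out of $U$ has two effects. It enlarges $U$, and it is likely
to join the component to another one. Both effects are controlled by
a boundary functional $\Psi_\ell(U)$, for which
Section~\ref{sec:geometry} states two lower bounds.

Section~\ref{sec:small} uses the first effect to show that nontrivial
components with $\mu(U)\le c\,p\log^2n$ are rare. Section~\ref{sec:merge}
uses the second to show that larger components merge at rate at least
of order $p\log n$ per added point. As a result, two nontrivial
components coexist with probability $O(e^{-np}/p)$. Discarding a random
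$1/\log n$ fraction of the vertices removes a given $K$-set with
probability about $(\log n)^{-K}$. Hence allowing $K$ deletions costs a
factor $(\log n)^K$, which is exactly what \eqref{eq:window} provides.
Section~\ref{sec:final} finds the probability that $\delta(G)\ge K+1$
and concludes.

\section{Caps and boundaries in every dimension}\label{sec:geometry}

In this section $d\ge3$ and $0<p<1/2$ are arbitrary, and all sets are
Borel. Let $\rho$ be geodesic distance and let $V(\alpha)$ be the
measure of a cap of geodesic radius $\alpha$. The caps $C_x$ have radius
$\theta<\pi/2$, where $V(\theta)=p$. Put
\[
 g_U(y)=\frac{\mu(C_y\setminus U)}{p}\in[0,1],
 \qquad s(x,y)=g_{C_x}(y).
\]
Thus $s$ is symmetric and $\mu(C_x\cup C_y)=(1+s(x,y))p$.

\begin{lemma}[One cap and two caps]\label{lem:caps}
For $0\le u\le1$, $0\le\beta\le\pi$ and $x,y\in\mathbb S^{d-1}$,
\begin{align}
 V(u\beta)&\le8u^2V(\beta),\label{eq:volume}\\
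 s(x,y)&\ge\min\{1,\rho(x,y)/(2\theta)\}.\label{eq:crescent}
\end{align}
In particular $s(x,y)\ge1/2$ when $y\notin C_x$. Moreover, for all
$u,a>0$,
\begin{equation}\label{eq:near}
 \mu\{y\in C_x:s(x,y)\le u\}\le32u^2p,
 \qquad
 \int_{C_x}e^{-as(x,y)}\,\mu(dy)\le\frac{64p}{a^2}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:volume} we may assume $u\le1/2$. If $0\le w\le\pi/2$, then
$\sin(2uw)\le\min\{1,\pi u\}\sin w$. Since
$V(\alpha)=c_d\int_0^\alpha\sin^{d-2}w\,dw$ for a constant $c_d$, and
$d-2\ge1$, we get
\[
 V(u\beta)=2uc_d\int_0^{\beta/2}\sin^{d-2}(2uw)\,dw
 \le2\pi u^2V(\beta/2)\le8u^2V(\beta).
\]

For \eqref{eq:crescent}, slice the sphere into circles parallel to a
two-dimensional subspace containing $x$ and $y$. On each circle, $C_x$
and $C_y$ cut out arcs of a common angle $\omega\le2\theta<\pi$, shifted
against each other by $\rho=\rho(x,y)\le\pi$. The part of the second
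arc outside the first has angle
$\min\{\omega,\rho\}\ge\omega\min\{1,\rho/(2\theta)\}$. Now integrate
over the circles.

The first bound in \eqref{eq:near} is trivial for $u\ge1/2$. For
$u<1/2$, the set in question has measure at most
$V(2u\theta)\le32u^2p$, by \eqref{eq:crescent} and \eqref{eq:volume}.
The second bound follows from the first on writing
$e^{-as}=\int_s^\infty ae^{-au}\,du$.
\end{proof}

For $\ell>0$ define
\[
 \Psi_\ell(U)=\int_U\bigl(1-e^{-\ell g_U(y)}\bigr)\,\mu(dy).
\]
This is nondecreasing in $\ell$. Roughly speaking, it is the measure of
the points of $U$ that have at least a fraction $1/\ell$ of their cap
outside $U$. We fix $\eta=10^{-3}$ and $L=10^4$.

\begin{lemma}[Square-root boundary]\label{lem:sqrt}
If $\mu(U)=vp\le4/5$ with $v\ge1$, then
\[
 \Psi_\ell(U)\ge\frac{\ell}{1+\ell}\cdot\frac{p\sqrt v}{150}
 \qquad(\ell>0).
\]
\end{lemma}

\begin{lemma}[A boundary larger than one cap]\label{lem:sharp}
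If $\mu(U)\ge(1+\eta)p$, then
\[
 \Psi_L(U)\ge(1+\eta/2)\,(1-\mu(U))\,p.
\]
\end{lemma}

Appendix~\ref{app} derives both lemmas from Lemma~\ref{lem:caps} and
rotational symmetry.

\section{Exclusion of components of small volume}\label{sec:small}

From now on $D=np$, we assume $\frac12\log n\le D\le2\log n$, and $n$
is sufficiently large. Implied constants and lower bounds on $n$ never
depend on $d$. They may depend on $K$ and $T$ when \eqref{eq:window} is
assumed, and are otherwise absolute.

Let $G_m$ be the subgraph of $G$ induced on $[m]$. For $S\subseteq[n]$
put $U_S=\bigcup_{i\in S}C_{X_i}$, and call $\mu(U_S)/p$ the
\emph{volume} of $S$. Set
\[
 A=300(1+L),\qquad c_0=\frac{\eta}{36A},\qquad
 b=(c_0D)^2,\qquad \varepsilon_m=\frac{e^{-mp}}{p}.
\]

\begin{proposition}\label{prop:small}
For $n/2\le m\le n$, the expected number of nontrivial components of
$G_m$ of volume at most $b$ is $O(\varepsilon_m)$.
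\end{proposition}

Call an edge $ij$ \emph{short} if $s(X_i,X_j)\le\eta$, and \emph{long}
otherwise. We count separately the components without and with a long
edge.

\subsection{Components with only short edges}\label{sec:short}

In a nontrivial component of this kind, choose an edge $ij$ maximizing
$u=s(X_i,X_j)$. By maximality, none of the other $m-2$ points lies in
\[
 \{y\in C_{X_i}:s(X_i,y)>u\}\cup\{y\in C_{X_j}:s(X_j,y)>u\}.
\]
This region depends only on $X_i$ and $X_j$. By \eqref{eq:near} and
$u\le\eta$, its measure is at least $(1+u-64u^2)p\ge(1+u/2)p$. Sum over
pairs $i,j$ and use \eqref{eq:near} with $a=(m-2)p/2\ge D/5$. The
expected number of these components is then at most
\[
 m^2\int_{C_x}e^{-(m-2)p(1+s(x,y)/2)}\,\mu(dy)
 =O\Bigl(n^2e^{-mp}\frac{p}{D^2}\Bigr)=O(\varepsilon_m).
\]

\subsection{Growth from a long edge}\label{sec:long}

Condition on positions $X_1,X_2$ for which $12$ is a long edge. For
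$k\ge2$ let $v_k$ be the volume of the component of this edge in $G_k$.
The sequence $(v_k)$ is nondecreasing and $v_2>1+\eta$. We claim that
$\phi_k=e^{-3A\sqrt{v_k}}\,\mathbf 1\{v_k\le b\}$ satisfies
\begin{equation}\label{eq:drift}
 \E(\phi_{k+1}\mid X_1,\ldots,X_k)
 \le\bigl(1-(1+\eta/3)p\bigr)\phi_k.
\end{equation}

Both sides vanish if $v_k>b$. Otherwise write $v=v_k$, let $U$ be the
union of the caps of the component, and put $\ell=A/\sqrt v$. If
$X_{k+1}\in U$, then vertex $k+1$ joins the component and raises its
volume by at least $g=g_U(X_{k+1})$. Since $g\le1\le v$, we have
$\sqrt{v+g}-\sqrt v\ge g/(3\sqrt v)$, so
$\phi_{k+1}\le e^{-\ell g}\phi_k$. The left side of \eqref{eq:drift} is
therefore at most $(1-\Psi_\ell(U))\phi_k$.

Note that $\mu(U)\le bp=o(1)$. If $\ell\ge L$, Lemma~\ref{lem:sharp}
gives $\Psi_\ell(U)\ge(1+\eta/3)p$. If $\ell<L$, Lemma~\ref{lem:sqrt}
gives $\Psi_\ell(U)\ge Ap/(150(1+L))=2p$. This proves \eqref{eq:drift}.

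Now $\phi_2\le1$, $3A\sqrt b=\eta D/12$ and $mp\ge D/2$. Iterating
\eqref{eq:drift} and applying Markov's inequality, still under the
conditioning, we obtain
\[
 \Pp\{v_m\le b\}\le e^{\eta D/12}e^{-(1+\eta/3)(m-2)p}
 =O\bigl(e^{-mp}e^{-\eta D/12}\bigr).
\]
The expected number of long edges is at most $n^2p=D^2/p$. Hence the
expected number of them lying in components of volume at most $b$ is
$O(D^2e^{-\eta D/12}\varepsilon_m)=O(\varepsilon_m)$.
Proposition~\ref{prop:small} follows.\qed

\section{Robust structure from a component recursion}\label{sec:merge}

Our goal here is the following statement, which is
\cite[Theorem~4.1]{Hu}.

\begin{theorem}[Structure after deletions]\label{thm:robust}
Assume \eqref{eq:window}. With probability $1-O(1/\log n)$, the graph
$G-Z$ has exactly one nontrivial component for every $Z\subseteq[n]$
with $|Z|\le K$.
\end{theorem}

We first prove a bound that involves no deletions.

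\subsection{The number of nontrivial components}

Let $Q_m$ be the number of nontrivial components of $G_m$, and let
$Y_m=(Q_m-1)^+$.

\begin{proposition}\label{prop:two}
If $\frac12\log n\le np\le2\log n$, then
$\Pp\{Q_n\ge2\}\le\E Y_n=O(e^{-np}/p)$.
\end{proposition}

\begin{proof}
Let $n/2\le m<n$ and put $\gamma=c_0Dp/600$, so that $2p\le\gamma\le1$.
Call a component $S$ of $G_m$ \emph{large} if
\[
 |S|\le m/2\qquad\text{and}\qquad bp<\mu(U_S)\le4/5.
\]
Large components are nontrivial, since $b\ge1$. Let $R_m$ be their
number.

\begin{enumerate}
\item \emph{Few components are not large.}
The expected number of components with $|S|\le m/2$ and $\mu(U_S)>4/5$
is at most $2^m5^{-m/2}\le\varepsilon_m$, because all points with labels
outside $S$ must avoid $U_S$. At most one component has more than $m/2$
vertices. Proposition~\ref{prop:small} therefore gives
\begin{equation}\label{eq:large}
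 \E R_m\ge\E Y_m-O(\varepsilon_m).
\end{equation}

\item \emph{Large components are bridged quickly.}
Fix $S\subseteq[m]$. Condition on $(X_i)_{i\in S}$ and on $S$ being a
large component. The other points of $G_m$, of which there are at least
$m/2\ge1/p$, are then independent and uniform on the complement of
$U_S$. So a given $y\in U_S$ belongs to $U_{[m]\setminus S}$ with
probability at least $1-(1-pg_{U_S}(y))^{1/p}\ge1-e^{-g_{U_S}(y)}$.
By Lemma~\ref{lem:sqrt}, the conditional probability that
$X_{m+1}\in U_S\cap U_{[m]\setminus S}$ is at least
\[
 \Psi_1(U_S)\ge p\sqrt b/300=2\gamma.
\]
Let $B$ count the large components $S$ with
$X_{m+1}\in U_S\cap U_{[m]\setminus S}$. Summing over $S$ yields
\begin{equation}\label{eq:bridges}
 \E B\ge2\gamma\,\E R_m.
\end{equation}

\item \emph{The recursion.}
Suppose that vertex $m+1$ is adjacent to exactly $J$ isolated vertices
and $H$ nontrivial components of $G_m$. Then $B\le H$, and
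\[
 Y_{m+1}-Y_m\le J-B/2.
\]
Indeed, if $H=0$, then $B=0$ and the left side is at most $J$. If
$H\ge1$, the left side equals $1-H$. This is at most $J-H/2$ unless
$(H,J)=(1,0)$, and in that case $B=0$.

We have $\E J=mp(1-p)^{m-1}\le2Dp\,\varepsilon_m=O(\gamma\varepsilon_m)$.
Together with \eqref{eq:large} and \eqref{eq:bridges}, this gives an
absolute constant $C$ such that
\[
 \E Y_{m+1}\le(1-\gamma)\,\E Y_m+C\gamma\varepsilon_m.
\]
\end{enumerate}

Since $\varepsilon_{m+1}=e^{-p}\varepsilon_m\ge(1-\gamma/2)\varepsilon_m$,
it follows that
\[
 \E Y_{m+1}-2C\varepsilon_{m+1}
 \le(1-\gamma)\bigl(\E Y_m-2C\varepsilon_m\bigr).
\]
Iterating from $m=\lceil n/2\rceil$, where $Y_m\le n$, we get
$\E Y_n\le2C\varepsilon_n+ne^{-\gamma\lfloor n/2\rfloor}$. The last term
is at most $\varepsilon_n$, because $\gamma n=c_0D^2/600$ has order
$\log^2n$.
\end{proof}

\subsection{Vertex deletions by thinning}\label{sec:thin}

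\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Let $\mathcal F$ be the event that $G-Z$ has at least two nontrivial
components for some $Z$ with $|Z|\le K$. Put
$M=n-\lceil n/\log n\rceil$, and let $\Sigma$ be a uniform $M$-element
subset of $[n]$, independent of $G$. The induced graph $G[\Sigma]$ is
distributed as $G_d(M,p)$, and $D-2\le Mp\le D$.

Given a graph $G$ in $\mathcal F$, choose such a set $Z$ and two edges
in different components of $G-Z$. The set $\Sigma$ contains their four
endpoints and avoids $Z$ with probability
\[
 (1+o(1))(\log n)^{-|Z|}\ge\tfrac12(\log n)^{-K}.
\]
When it does, $G[\Sigma]$ has at least two nontrivial components.
Proposition~\ref{prop:two}, with $M$ in place of $n$, now gives
\[
 \Pp(\mathcal F)\le2(\log n)^K\,\Pp\{Q_M\ge2\}
 =O\Bigl(\frac{(\log n)^Ke^{-D}}{p}\Bigr)
 =O\Bigl(\frac{e^{-t}}{np}\Bigr)=O\Bigl(\frac1{\log n}\Bigr).
\]

Finally, $\Pp\{\Bin(n-1,p)\le K\}=O(D^Ke^{-D})=O(1/n)$. So with
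probability $1-O(1/n)$ the vertices $1,\ldots,K+1$ all have degree
greater than $K$. In that case every $G-Z$ contains an edge.
\end{proof}

\section{Low degrees and the limit laws}\label{sec:final}

\subsection{The probability of no low-degree vertex}\label{sec:degree}

\begin{proposition}\label{prop:degree}
Under \eqref{eq:window},
$\Pp\{\delta(G)\ge K+1\}=e^{-\lambda_{K,n}}+O(1/\log n)$.
\end{proposition}

\begin{proof}
Call a vertex \emph{low} if its degree is at most $K$. Let $W$ count the
low vertices, and let $\lambda=\E W=\sum_{j\le K}\lambda_{j,n}$. Since
$\lambda_{j,n}\sim nD^je^{-D}/j!$,
\begin{equation}\label{eq:means}
 \lambda_{K,n}=e^{-t}/K!+o(1),\qquad \lambda=\lambda_{K,n}+O(1/D).
\end{equation}
We show that $\Pp\{W=0\}=e^{-\lambda}+O(D^{-2})$.

\begin{enumerate}
\item \emph{The coupling.}
By rotational symmetry we may fix $X_n=x$. Let $N$ be the set of
neighbors of $n$. If $|N|\le K$, change nothing. Otherwise draw an
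independent $j$ from the law $\Bin(n-1,p)$ conditioned to be at most
$K$. Keep a uniform $j$-element subset of $N$ in place, and move the
rest of $N$ to independent uniform positions outside $C_x$. The new
sample has the law of the old one conditioned on $n$ being low. Let
$W^*$ count its low vertices other than $n$.

By exchangeability, $h(z)=\E z^W$ satisfies $h'(z)=\lambda\E z^{W^*}$.
Integrating the derivative of $e^{-\lambda z}h(z)$ over $[0,1]$ gives
\begin{equation}\label{eq:coupling}
\begin{aligned}
 \bigl|e^{-\lambda}-\Pp\{W=0\}\bigr|
 &=\Bigl|\int_0^1\lambda e^{-\lambda z}\,
      \E\bigl(z^{W^*}-z^W\bigr)\,dz\Bigr|\\
 &\le\E|W^*-W|=2\,\E(W-W^*)^++\E W^*-\lambda.
\end{aligned}
\end{equation}

\item \emph{Low vertices that are lost.}
A low vertex of $G$ is counted by $W^*$ unless it belongs to
$N\cup\{n\}$ or a moved point lands in its cap. Each low vertex lies in
at most $K+1$ closed neighborhoods, so by symmetry the first possibility
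contributes at most $(K+1)\lambda/n$ in expectation. The second
contributes at most $2p\,\E(W|N|)$. Since $\E2^{|N|}\le e^D$,
\[
 \E(W|N|)\le\lambda\sqrt n+n^2\,\Pp\{|N|>\sqrt n\}=O(\sqrt n).
\]
Thus $\E(W-W^*)^+=O(D/\sqrt n)$.

\item \emph{The mean of $W^*$.}
Put $k=n-K-2$ and $F(a)=\Pp\{\Bin(k,a)\le K\}$. Given the new neighbor
set of $n$, its at most $K$ members are uniform on $C_x$, the other
points are uniform on $C_x^c$, and all are independent. A vertex $i<n$
at position $y$ thus has at least $k$ potential neighbors in $C_x^c$,
each adjacent to it with probability at least $ps(x,y)$. Hence
\begin{equation}\label{eq:Wstar}
 \E W^*\le\frac Kp\int_{C_x}F(ps(x,y))\,\mu(dy)
 +\frac{n}{1-p}\int_{C_x^c}F(ps(x,y))\,\mu(dy).
\end{equation}
For $j\ge2n/3$, Markov's inequality applied to $2^{-\Bin(j,a)}$ gives
\[
 \Pp\{\Bin(j,a)\le K\}\le2^K(1-a/2)^j\le2^Ke^{-na/3}.
\]
So the first term in \eqref{eq:Wstar} is $O(D^{-2})$ by \eqref{eq:near}.
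The same bound shows that
$|F'(a)|=k\,\Pp\{\Bin(k-1,a)=K\}\le2^Kne^{-D/6}$ for $a\ge p/2$.
For $y\notin C_x$ we have $s(x,y)\ge1/2$, and therefore
\[
 F(ps(x,y))\le F(p)+2^Kne^{-D/6}\mu(C_x\cap C_y).
\]
Fubini's theorem gives $\int\mu(C_x\cap C_y)\,\mu(dy)=p^2$. Also
$\lambda\ge nF(p)(1-p)^{K+1}$, as one sees by requiring $K+1$ of the
$n-1$ trials to fail. The second term in \eqref{eq:Wstar} is thus at
most $\lambda(1-p)^{-K-2}+O(D^2e^{-D/6})$, and
$\E W^*\le\lambda+O(D^{-2})$.
\end{enumerate}
Substituting steps (2) and (3) into \eqref{eq:coupling} completes the
proof.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\delta(G)\ge K+1$ and $|Z|\le K$, then $G-Z$ has no isolated vertex.
So on the event of Theorem~\ref{thm:robust}, the condition
$\delta(G)\ge K+1$ implies $(K+1)$-vertex-connectivity. In every graph,
vertex connectivity is at most edge connectivity, which is at most
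minimum degree. This proves \eqref{eq:main1} for both choices of
$\Phi_K$ and shows that $\Phi_K\subseteq\{\delta(G)\ge K+1\}$.
Proposition~\ref{prop:degree} then gives \eqref{eq:main2}, and
\eqref{eq:means} identifies the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
We argue as in \cite[Section~5.2]{Hu}. Since
$p_{\delta,K}\le p_{\mathrm e,K}\le p_{\kappa,K}$, it is enough to
compare the outer two. Fix $T>0$. Let $p_\pm$ be given by
\eqref{eq:window} with $t=\pm T$, and let $G_\pm$ be the corresponding
graphs.

Suppose that $p_-\le p_{\delta,K}\le p_+$, that
$p_{\delta,K}<p_{\kappa,K}$, and that $G_-$ has the property in
Theorem~\ref{thm:robust}. At time $p_{\delta,K}$, deleting some set $Z$
of at most $K$ vertices leaves two or more components, all nontrivial.
Only one of them contains an edge of $G_-$. An edge $ij$ of any other
belongs to $G_+$ but not to $G_-$, and all $G_-$-neighbors of $i$ and
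$j$ lie in $Z$. By \eqref{eq:crescent}, the caps of measure $p_-$ around
two points that are nonadjacent in $G_-$ cover measure at least
$3p_-/2$. The expected number of such pairs $i,j$ is therefore at most
\[
 n^2(p_+-p_-)\,\Pp\{\Bin(n-2,3p_-/2)\le K\}=O(n^{-1/2}).
\]
Theorem~\ref{thm:robust} at $p_-$ and Proposition~\ref{prop:degree} at
$p_\pm$ now yield
\[
 \limsup_{n\to\infty}\,\sup_{d\ge3}\Pp\{p_{\delta,K}<p_{\kappa,K}\}
 \le\exp(-e^T/K!)+1-\exp(-e^{-T}/K!).
\]
The right side tends to $0$ as $T\to\infty$.
\end{proof}

\appendix
\section{The two boundary estimates}\label{app}

Below, $\sigma$ denotes a rotation in $SO(d)$, distributed by Haar
measure when it is random.

\subsection{The square-root bound}

\begin{proof}[Proof of Lemma~\ref{lem:sqrt}]
Since $1-e^{-\ell g}\ge\ell g/(1+\ell)$ for $0\le g\le1$, it suffices to
show that $\int_Ug_U\,d\mu\ge p\sqrt v/150$.

The probability $\Pp\{\sigma x\in U,\ \sigma y\notin U\}$ depends only
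on $\rho(x,y)$; call it $\Delta(\rho(x,y))$. Let $0<\alpha\le\pi/2$. Any
two points at distance at most $2\alpha$ are both at distance exactly
$\alpha$ from some third point. To find it, leave their midpoint along a
perpendicular great circle, on which the common distance to the two
points passes from at most $\alpha$ to $\pi/2$. Hence two points at
distance $\beta$ are joined by a chain of
$2\lceil\beta/(2\alpha)\rceil$ steps of length $\alpha$. If the rotated
chain starts in $U$ and ends outside $U$, then one of its steps leaves
$U$. Therefore
\begin{equation}\label{eq:chain}
 \Delta(\beta)\le(2+\beta/\alpha)\,\Delta(\alpha).
\end{equation}

Choose $r\in[\theta,\pi]$ with $V(r)=\frac54\mu(U)$. By
\eqref{eq:volume} we have $p\le10(\theta/r)^2vp$, that is,
$r\le\theta\sqrt{10v}$. Let $X$ have law $\mu$ and let $X'$ be uniform in
the cap of radius $r$ around $X$. Whatever $X$ is, $X'\notin U$ with
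probability at least $1/5$. So $\E\Delta(\rho(X,X'))\ge vp/5$, and some
$\beta\le r$ has $\Delta(\beta)\ge vp/5$. For
$\theta/4\le\alpha\le\theta$ we have
$2+\beta/\alpha\le2+4\sqrt{10v}\le15\sqrt v$, so \eqref{eq:chain} gives
$\Delta(\alpha)\ge p\sqrt v/75$.

Finally let $X''$ be uniform in $C_X$. By \eqref{eq:volume},
$\rho(X,X'')\ge\theta/4$ with probability at least $1/2$. Thus
\[
 \int_Ug_U\,d\mu=\Pp\{X\in U,\ X''\notin U\}
 =\E\Delta(\rho(X,X''))\ge\frac{p\sqrt v}{150}.\qedhere
\]
\end{proof}

\subsection{Concavity of the boundary profile}

\begin{proof}[Proof of Lemma~\ref{lem:sharp}]
For $0\le a\le1$ let $I(a)=\inf\{\Psi_L(U):\mu(U)=a\}$, and put
$a_0=(1+\eta)p$. We show that $I(a_0)\ge(1+\eta/2)p$ and that $I$ is
concave. As $I(1)\ge0$, concavity gives $I(a)\ge(1-a)I(a_0)$ for
$a\ge a_0$, and the lemma follows.

Let $\mu(U)=a_0$ and $U_0=\{y\in U:g_U(y)\le\eta\}$. For $x,y\in U_0$ we
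have $\mu(C_x\cup C_y)\le\mu(U)+2\eta p$, so $s(x,y)\le3\eta$, and in
particular $y\in C_x$. Hence $\mu(U_0)\le288\eta^2p\le0.3\eta p$ by
\eqref{eq:near}. Since $e^{-L\eta}\le\eta/10$,
\[
 \Psi_L(U)\ge(1-e^{-L\eta})\,\mu(U\setminus U_0)
 \ge(1-\eta/10)(1+0.7\eta)p\ge(1+\eta/2)p.
\]

For concavity, let $\xi$ be the random finite set consisting of a point
$X$ of law $\mu$ and a Poisson process of intensity $(L/p)\mu$ on $C_X$.
Then
\[
 \Psi_L(U)=\mu(U)-\Pp\{\xi\subseteq U\}.
\]
The mean number of points of $\xi$ in a set $E$ is $(1+L)\mu(E)$. So
$|\Psi_L(U)-\Psi_L(U')|\le(2+L)\mu(U\triangle U')$, and $I$ is
continuous. Moreover,
\[
 \mathbf 1\{\xi\subseteq U\}+\mathbf 1\{\xi\subseteq U'\}
 \le\mathbf 1\{\xi\subseteq U\cap U'\}+\mathbf 1\{\xi\subseteq U\cup U'\}.
\]
Taking $U'=\sigma U$ and using the rotational invariance of $\Psi_L$, we
get
\[
 \Psi_L(U\cap\sigma U)+\Psi_L(U\cup\sigma U)\le2\Psi_L(U)
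 \qquad(\sigma\in SO(d)).
\]

Now let $\mu(U)=a$. The function $\sigma\mapsto\mu(U\cap\sigma U)$ is
continuous on the connected group $SO(d)$. It equals $a$ at the identity
and has mean $a^2$, so it takes every value $a-w$ with
$0\le w\le a(1-a)$. For such a rotation, $\mu(U\cup\sigma U)=a+w$.
Taking the infimum over $U$ yields
\[
 I(a-w)+I(a+w)\le2I(a)\qquad\bigl(0\le w\le a(1-a)\bigr).
\]
If the continuous function $I$ fell below one of its chords, this
inequality would fail for small $w>0$ at the leftmost point where the
gap is largest. Hence $I$ is concave.
\end{proof}

\section*{AI assistance}

The proof and the text of this paper were produced by an AI system,
working from~\cite{Hu}.

\end{document}
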